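\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate[1]{label=(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maindef}{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\sys}{sys}
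\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The hyperbolicity constant of a geodesic current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dual space of a geodesic current $\mu$ on a closed surface is Gromov
hyperbolic, and De Rosa and Mart\'inez-Granado expressed its optimal constant
$\delta_\mu$ as a supremum over pairs of opposite boxes. We determine
$\delta_\mu$ up to an absolute factor. Once isolated closed leaves are
discarded, it is within a factor $17$ of the infimum of the Thurston norm of
$\mu$ over Teichm\"uller space. If $\mu$ is filling, its dual is
quasi-isometric, with absolute multiplicative constants, to an explicit
conformal multiple of the length-minimizing hyperbolic metric, and
$\delta_\mu$ is comparable to the maximum of the conformal factor. We deduce
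upper and lower bounds for $\delta_\mu$ in terms of self-intersection, which
are optimal up to absolute constants in every genus. For strongly hyperbolic
currents we prove a sharp inequality, whose equality case characterizes
Liouville currents.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of Euler characteristic $\chi<0$, and let
$X$ be a hyperbolic structure on $S$. A geodesic current $\mu$ assigns a length
to each segment of $\wt X$, namely the mass of the geodesics that cross it.
This defines a pseudo-distance $d_\mu$, whose metric quotient $X_\mu$ is the
\emph{dual space} of $\mu$. The construction is due to
Burger--Iozzi--Parreau--Pozzetti~\cite{BIPP}, and it extends that of the tree
dual to a measured lamination.

De Rosa and Mart\'inez-Granado~\cite[Theorem~A]{DM} proved that $X_\mu$ is
Gromov hyperbolic, and that the best constant in the four-point condition is
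\begin{equation}\label{eq:delta}
\delta_\mu=\sup_B\,\min\{\mu(B),\mu(B^\perp)\},
\end{equation}
where $B$ ranges over boxes of geodesics and $B^\perp$ is the opposite box.
They showed by a compactness argument that $\delta_\mu$ is finite, and they
showed that it vanishes exactly when $i(\mu,\mu)=0$. More recently, Jyothis
and Mart\'inez-Granado~\cite{JM} gave a criterion in terms of boxes for
$X_\mu$ to be strongly hyperbolic. In this paper we determine the size of
$\delta_\mu$, and show what it controls.

Let $\Li_Y$ denote the Liouville current of $Y\in\Teich(S)$. The following is a
version of the norm used by Thurston for earthquake measures~\cite{Thu86}; see
also~\cite{BSa}.

\begin{maindef}[Thurston norm]
The \emph{Thurston norm} of $\mu$ with respect to $Y$ is
\[
\|\mu\|_Y=\sup\{\mu(B): B\text{ is a closed box with }\Li_Y(B)=\log2\}.
\]
\end{maindef}

It is easy to see that $\delta_\mu\le\|\mu\|_Y$ for every $Y$. Our main result
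is that, for a suitable $Y$, this bound loses only an absolute factor. There is
one obstruction: a simple closed curve has $\delta_\mu=0$ and $\|\mu\|_Y\ge1$.
We therefore let $\mu^\circ$ be the current obtained from $\mu$ by discarding
its atoms along closed geodesics $c$ with $i(\mu,c)=0$. If $\mu$ is filling,
then $\mu^\circ=\mu$, and $\mu$ has a unique \emph{length minimizer} in
$\Teich(S)$~\cite{Ker,HS}.

\begin{mainthm}[Hyperbolicity]\label{A}
For every geodesic current $\mu$, the optimal hyperbolicity constant of
$X_\mu$ satisfies
\[
\delta_\mu\;\le\;\inf_{Y\in\Teich(S)}\|\mu^\circ\|_Y\;\le\;17\,\delta_\mu .
\]
If $\mu$ is filling and $Y$ is its length minimizer, then
$\delta_\mu\le\|\mu\|_Y\le17\,\delta_\mu$.
\end{mainthm}

Theorem~\ref{A} is proved as Theorems~\ref{thm:filling} and~\ref{thm:general}.
Formula~\eqref{eq:delta} bounds only the lighter box of each opposite pair.
Theorem~\ref{A} says that a single hyperbolic structure identifies, in every
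pair, a box of mass at most $17\delta_\mu$: the one of smaller Liouville
measure. The constant does not depend on the genus.

The proof rests on a function $u$ on $Y$, which we call the \emph{potential} of
$\mu$. It describes the whole dual space.

\begin{mainthm}[Uniformization]\label{B}
Let $\mu$ be a filling current with length minimizer $Y$. There is an explicit
positive Lipschitz function $u$ on $Y$ with the following properties.
\begin{enumerate}
\item $\frac17\max u\le\delta_\mu\le(1+\sqrt2)\max u$.
\item If $D$ is the distance on $\wt Y$ with length element $u\,ds$, then
$\frac12D-7\delta_\mu\le d_\mu\le\frac75D+20\delta_\mu$ on $\wt Y\times\wt Y$.
\item $\int_Yu\,dA=\ell_Y(\mu)$ and
$\frac12\int_Yu^2\,dA\le i(\mu,\mu)\le2.1\int_Yu^2\,dA$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{B} combines Theorem~\ref{thm:filling}, Theorem~\ref{thm:qi} and
Proposition~\ref{prop:L2}. Thus the minimal length of $\mu$, the square root of
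its self-intersection, and its hyperbolicity constant are, up to absolute
factors, the $L^1$, $L^2$ and $L^\infty$ norms of one function. The closest
earlier result is Sapir's length comparison theorem~\cite{Sap}, which concerns
simple curves in thick components of $Y$ and has constants depending on the
genus; see Subsection~\ref{subsec:relation}.

We deduce a quantitative form of the equivalence between $\delta_\mu=0$ and
$i(\mu,\mu)=0$. Write $\sys(\mu)$ for the infimum of $i(\mu,c)$ over essential
closed curves $c$.

\begin{mainthm}[Self-intersection]\label{C}
Every geodesic current $\mu$ satisfies
\[
\delta_\mu\ge\frac1{21}\sqrt{\frac{i(\mu,\mu)}{|\chi|}}
\qquad\text{and}\qquad
\delta_\mu\,\sys(\mu)\le24\,i(\mu,\mu).
\]
In every genus, both inequalities are optimal up to absolute constants.
\end{mainthm}

Theorem~\ref{C} is proved in Section~\ref{sec:self}. When $X_\mu$ is strongly
hyperbolic in the sense of Nica--\v Spakula~\cite{NS}, we obtain the optimal
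constant. Such currents are dense in the space of all currents~\cite{JM}.

\begin{mainthm}[Sharp bound]\label{D}
If $X_\mu$ is $\epsilon$-strongly hyperbolic, then
$i(\mu,\mu)\le\pi^2|\chi|/\epsilon^2$. Equality holds if and only if
$\epsilon\mu$ is the Liouville current of a hyperbolic structure.
\end{mainthm}

Theorem~\ref{D} is proved in Section~\ref{sec:strong}. We do not determine the
optimal constants in Theorems~\ref{A}--\ref{C}. In particular, an
$\epsilon$-strongly hyperbolic space is $(\log2)/\epsilon$-hyperbolic, so it is
natural to ask whether $i(\mu,\mu)\le\pi^2|\chi|(\delta_\mu/\log2)^2$ for all
currents. We leave this open: Theorem~\ref{C} gives it with $441$ in place of
$\pi^2/(\log 2)^2\approx20.5$.

\subsection{Outline}
Section~\ref{sec:background} collects the facts that we quote. In
Section~\ref{sec:potential} we define the potential, and show that at the
length minimizer its value at a point can be computed along \emph{any} geodesic
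through that point. In Section~\ref{sec:hyp} we use~\eqref{eq:delta} to choose
a geodesic along which the answer is at most $7\delta_\mu$, and we prove
Theorem~\ref{A}. In Section~\ref{sec:qi} we compare $d_\mu$ with the conformal
metric, and in Section~\ref{sec:self} we treat self-intersection.
Section~\ref{sec:strong} is independent of
Sections~\ref{sec:potential}--\ref{sec:self}.

\section{Background}\label{sec:background}

\subsection{Geodesic currents}
Let $\Gamma=\pi_1(S)$, and let $\G$ be the space of unordered pairs of distinct
points of the circle $\partial\Gamma$. Each $Y\in\Teich(S)$ identifies $\wt Y$
with $\Hy$ and $\G$ with the space of its geodesics. Two geodesics \emph{cross}
if they meet transversely. A \emph{geodesic current} is a $\Gamma$-invariant
Radon measure on $\G$. If $\mathfrak I$ is the set of ordered crossing pairs,
then $i(\mu,\nu)=(\mu\times\nu)(\mathfrak I/\Gamma)$. This form is weak$^*$
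continuous, and weighted multi-curves are dense~\cite{Bon86}. Every atom of a
current is the axis of an element of $\Gamma$~\cite[Proposition~8.2.7]{Mar}.

Given $Y$, the product of a current $\nu$ with arclength descends to a finite
measure $\hat\nu$ on the projective tangent bundle of $Y$. It depends
continuously on $\nu$, and its total mass is $\ell_Y(\nu)=i(\Li_Y,\nu)$. We
also integrate functions on $Y$ against $\hat\nu$. We have
$i(\Li_Y,\Li_Y)=\pi^2|\chi|$; see~\cite{Bon88} for these facts.

A current $\mu$ is \emph{filling} if $i(\mu,\nu)>0$ for all $\nu\ne0$. This is
equivalent to $\sys(\mu)>0$~\cite{BIPP}. In that case $Y\mapsto\ell_Y(\mu)$
attains its minimum at a unique point of
$\Teich(S)$~\cite[Proposition~2.1]{HS}.

Fix $\mu$ and $Y$. By Fubini's theorem, almost every $x\in\Hy$ is
\emph{generic}, meaning that the geodesics through $x$ form a $\mu$-null set.
By cocompactness, the mass of the geodesics meeting a unit disk is bounded.
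Covering a circle of radius $R$ by $O(e^R)$ unit disks gives
\begin{equation}\label{eq:growth}
\mu\{\gamma:d(x,\gamma)\le R\}\le C(\mu,Y)\,e^R\qquad(x\in\Hy,\ R\ge0).
\end{equation}

\subsection{Boxes and the dual space}
Let $I_1,I_2,I_3,I_4$ be disjoint arcs of $\partial\Gamma$ in cyclic order,
possibly reduced to points. The \emph{box} $B=I_1\times I_3$ is the set of
geodesics joining $I_1$ to $I_3$, and we call $B^\perp=I_2\times I_4$
\emph{opposite} to it. Every geodesic of $B$ crosses every geodesic of
$B^\perp$. A pair of opposite boxes is \emph{full} if the four arcs are
non-degenerate and partition the circle. The supremum in~\eqref{eq:delta} is
the same over all opposite pairs as over full pairs: enlarge the arcs to a
partition, and then slightly thicken any arc that is a point.

In the upper half-plane,
$\Li_Y([a,b]\times[c,d])=\log\frac{|a-c||b-d|}{|a-d||b-c|}$. Hence
$\mu=\Li_Y$ satisfies
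\begin{equation}\label{eq:liouville}
e^{-\mu(B)}+e^{-\mu(B^\perp)}=1\quad\text{for every full pair.}
\end{equation}
Conversely, a current satisfying~\eqref{eq:liouville} is a Liouville
current~\cite[Theorem~13]{Bon88}.

For a segment $\tau\subset\wt Y$, let $G(\tau)$ be the set of geodesics that
cross it. The dual pseudo-distance is
\[
d_\mu(x,y)=\tfrac12\mu(G[x,y))+\tfrac12\mu(G(x,y]).
\]
If $h\in\Gamma$ represents a closed curve $c$, then
$d_\mu(x,h^nx)/n\to i(\mu,c)$~\cite[Lemma~4.7]{BIPP}. The pseudo-distance
depends on $Y$, but the number~\eqref{eq:delta} does not. From now on we
use~\eqref{eq:delta} as the definition of $\delta_\mu$.

\section{The potential of a filling current}\label{sec:potential}

In this section $\mu$ is filling, $Y$ is its length minimizer, and $g$ is the
metric tensor of $Y$. For $r\ge0$, let
\[
K(r)=\frac2\pi\bigl(1-\sinh r\,\arccot(\sinh r)\bigr).
\]
This function is positive and decreasing, and both $K$ and $K'$ are
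$O(e^{-2r})$. For $\gamma\in\G$, write $K_\gamma(x)=K(d(x,\gamma))$.

\begin{definition}[Potential]
The \emph{potential} of $\mu$ is
$u(x)=\int_\G K_\gamma(x)\,d\mu(\gamma)$.
\end{definition}

By~\eqref{eq:growth} and dominated convergence, $u$ is Lipschitz, and it is
differentiable at every generic point. It is positive and $\Gamma$-invariant.
For example, the potential of $\Li_Y$ is the constant $\pi/2$.

One may think of $-u$ as the support function of an invariant convex set in
Minkowski space. Support functions are attached in this way to measured
laminations in~\cite{Mess,BSe}, and the related case of balanced geodesic
graphs appears in~\cite{FS}. We will not need that interpretation.

\begin{lemma}\label{lem:one}
Let $r$ be the signed distance to $\gamma\in\G$, and let
\[
q_\gamma=\frac2\pi\cdot\frac{2\,dr^2-g}{\cosh^2r}.
\]
Then $q_\gamma$ is the real part of a holomorphic quadratic differential, and
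the following hold in the sense of distributions.
\begin{enumerate}
\item $\nabla^2K_\gamma-K_\gamma\,g=q_\gamma-2\,dr^2\,ds_\gamma$, where
$ds_\gamma$ is the arclength measure on $\gamma$.
\item Let $c$ be a unit speed geodesic and $f=K_\gamma\circ c$. If $c$ crosses
$\gamma$ at time $t_0$ with angle $\theta$, then $f-f''+q_\gamma(c',c')$ is a
point mass of weight $2\sin\theta$ at $t_0$. Otherwise it is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ is the imaginary axis of the upper half-plane, then
$q_\gamma=-\frac2\pi\operatorname{Re}(dz^2/z^2)$. The function $l=\sinh r$
satisfies $\nabla^2l=lg$. We have $K_\gamma=\Phi(l)-|l|$, where
$\Phi(l)=\frac2\pi(1+l\arctan l)$ is smooth. Since
$\Phi''=\frac4\pi(1+l^2)^{-2}$ and $l\Phi'-\Phi=-\frac2\pi(1+l^2)^{-1}$,
\[
\nabla^2\bigl(\Phi(l)\bigr)-\Phi(l)\,g=\Phi''\,dl^2+(l\Phi'-\Phi)\,g=q_\gamma .
\]
Also $\nabla^2|l|-|l|g=2\,dr^2\,ds_\gamma$, which gives (1). For (2), the
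function $y=l\circ c$ solves $y''=y$. If $c$ does not cross $\gamma$, then $y$
has constant sign or vanishes identically. Otherwise it has a single zero
$t_0$, and $|y'(t_0)|=\sin\theta$.
\end{proof}

By~\eqref{eq:growth}, the integral $q=\int q_\gamma\,d\mu(\gamma)$ converges
locally uniformly. It is the real part of a holomorphic quadratic differential
on $Y$, so it is trace-free and divergence-free. The next lemma is a form of
Gardiner's formula for the differential of length~\cite{Gar}. It is the only
place where we use that $Y$ minimizes length.

\begin{lemma}\label{lem:q}
The tensor $q$ vanishes.
\end{lemma}

\begin{proof}
For a tangent line of $Y$, let $v$ be a unit vector along it and $n$ a unit
normal. Integrating Lemma~\ref{lem:one}(1) against $\mu$ shows that every smooth
symmetric $2$-tensor $k$ on $Y$ satisfies
\begin{equation}\label{eq:weak}
\int_Yu\,(\operatorname{div}\operatorname{div}k-\operatorname{tr}k)\,dA
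=\int_Y\langle q,k\rangle\,dA-2\int k(n,n)\,d\hat\mu .
\end{equation}
For $k=q$ the left side vanishes and $q(n,n)=-q(v,v)$. Thus
$\int_Y|q|^2\,dA=-2\int q(v,v)\,d\hat\mu$.

Since $q$ is trace-free and divergence-free, there is a smooth path of
hyperbolic metrics $g_t$ with $g_0=g$ and $\dot g_0=q$~\cite{Tro}. We have
\[
\ell_Y(\mu)\le\ell_{g_t}(\mu)\le\int\sqrt{g_t(v,v)}\,d\hat\mu .
\]
The first inequality holds by the choice of $Y$. The second holds for weighted
multi-curves, because closed geodesics minimize length in their homotopy
classes, and it extends to all currents by density. At $t=0$ both are
equalities. So the derivative of the right side at $t=0$ vanishes, that is,
$\int q(v,v)\,d\hat\mu=0$.
\end{proof}

Let $c\colon\R\to\Hy$ be a unit speed geodesic. If $\gamma$ crosses $c$, write
$t(\gamma)$ and $\theta(\gamma)$ for the time and angle of the crossing. Let
$\rho_c$ be the image on $\R$ of the measure $\sin\theta\,d\mu$ under
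$\gamma\mapsto t(\gamma)$.

\begin{proposition}\label{prop:formula}
For every unit speed geodesic $c$, the function $f=u\circ c$ satisfies
$f-f''=2\rho_c$ and
\begin{equation}\label{eq:formula}
f(s)=\int_\R e^{-|t-s|}\,d\rho_c(t).
\end{equation}
In particular, the one-sided derivatives of $f$ are at most $f$ in absolute
value, and $u(y)\ge e^{-d(x,y)}u(x)$ for all $x,y\in\Hy$. Moreover,
\begin{equation}\label{eq:energy}
\int_Yu\,dA=\ell_Y(\mu),\qquad
\int u\,d\hat\mu=\int_Y\bigl(u^2+\tfrac12|\nabla u|^2\bigr)\,dA .
\end{equation}
\end{proposition}

\begin{proof}
Integrating Lemma~\ref{lem:one}(2) against $\mu$ and using Lemma~\ref{lem:q}
gives $f-f''=2\rho_c$. By~\eqref{eq:growth}, the $\rho_c$-mass of a unit
interval is bounded, so the right side of~\eqref{eq:formula} is a bounded
solution of the same equation. The difference of the two sides is a bounded
solution of $y''=y$, hence zero. The bounds on $f'$ and on $u(y)$ follow.

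Taking $k=\varphi g$ in~\eqref{eq:weak} gives
\[
\int_Y\bigl(2u\varphi+\langle\nabla u,\nabla\varphi\rangle\bigr)\,dA
=2\int\varphi\,d\hat\mu
\]
for smooth $\varphi$. This extends to Lipschitz $\varphi$ by approximation,
uniformly and in $H^1$. Now take $\varphi=1$ and $\varphi=u$.
\end{proof}

\section{Hyperbolicity}\label{sec:hyp}

We will use the following computation twice. In the upper half-plane, let
$c(t)=ie^t$. A geodesic with endpoints $-a<0<b$ crosses $c$ with
$e^t=\sqrt{ab}$ and $\sin\theta=2\sqrt{ab}/(a+b)$. Therefore
\begin{equation}\label{eq:weight}
e^{-|t|}\sin\theta=\frac{2\min\{1,ab\}}{a+b}.
\end{equation}

\subsection{A light ray}
The next lemma holds for any current and any hyperbolic structure. The
bisection in its proof is the one behind Frink's metrization lemma~\cite{Fri}.

\begin{lemma}\label{lem:ray}
Let $x\in\Hy$ be generic for a current $\mu$, and let $I_0\subset\partial\Hy$ be
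a closed arc that subtends the angle $\pi$ at $x$. There is a unit speed
geodesic $c$ with $c(0)=x$ and $c(+\infty)\in I_0$ such that
\[
\int_{(0,\infty)}e^{-t}\,d\rho_c(t)\le\tfrac72\,\delta_\mu .
\]
\end{lemma}

\begin{proof}
We measure arcs by their angle at $x$. The \emph{shadow} of a geodesic not
passing through $x$ is the open arc that it separates from $x$. Its angle is
less than $\pi$. For a closed arc $I$, let $W(I)$ be the set of geodesics whose
shadow contains $I$. Then $W(I_0)=\emptyset$.

Let $I=[\alpha,\beta]$ have angle at most $\pi$, let $m$ be its midpoint, and
let $m^*$ be the antipode of $m$. If a shadow contains $m$, its closure misses
$m^*$. Hence
\begin{equation}\label{eq:halves}
\begin{aligned}
W([\alpha,m])\setminus W(I)&\subset(m^*,\alpha)\times(m,\beta],\\
W([m,\beta])\setminus W(I)&\subset[\alpha,m)\times(\beta,m^*).
\end{aligned}
\end{equation}
These two boxes are opposite, so one of them has mass at most $\delta_\mu$. By
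induction we obtain closed arcs $I_0\supset I_1\supset\cdots$, each a half of
the previous one, such that
\[
W_k=W(I_k)\setminus W(I_{k-1})\quad\text{satisfies}\quad\mu(W_k)\le\delta_\mu
\qquad(k\ge1).
\]
Let $\xi$ be the common point of the $I_k$, and let $c$ point from $x$ to
$\xi$. A geodesic crosses $c$ at a positive time exactly when its shadow
contains $\xi$. Since shadows are open, the sets $W_k$ partition these
geodesics.

Let $\gamma\in W_k$. By~\eqref{eq:halves}, it has an endpoint in $I_{k-1}$, at
an angle $s\le\pi/2^{k-1}$ from $\xi$. Normalize so that $c(t)=ie^t$, this
endpoint is $b>0$, and the other endpoint is $-a<0$. Then $b=\cot(s/2)$ and
$ab>1$, so~\eqref{eq:weight} gives
\[
e^{-t}\sin\theta=\frac2{a+b}\le\frac2{b+1/b}=\sin s .
\]
This is at most $1$ if $k=1$, and at most $\sin(\pi/2^{k-1})$ if $k\ge2$. The
integral is therefore at most $\delta_\mu$ times
\[
1+\sum_{j\ge1}\sin\frac\pi{2^j}
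\le2+\sin\frac\pi4+\sin\frac\pi8+\frac\pi8<\frac72 .\qedhere
\]
\end{proof}

\subsection{Filling currents}

\begin{lemma}\label{lem:easy}
For every current $\mu$ and every $Y\in\Teich(S)$, we have
$\delta_\mu\le\|\mu\|_Y$.
\end{lemma}

\begin{proof}
By~\eqref{eq:liouville}, one box of each full pair has Liouville measure at most
$\log2$. It is contained in a closed box of Liouville measure $\log2$.
\end{proof}

\begin{theorem}\label{thm:filling}
Let $\mu$ be filling, with length minimizer $Y$ and potential $u$. Then
\[
\delta_\mu\le\|\mu\|_Y\le(1+\sqrt2)\max u
\qquad\text{and}\qquad\max u\le7\delta_\mu .
\]
In particular, $\|\mu\|_Y\le17\delta_\mu$.
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:easy}. Put $\lambda=1+\sqrt2$. Every
closed box $B$ of Liouville measure $\log2$ is
$[-\lambda,-\lambda^{-1}]\times[\lambda^{-1},\lambda]$ in suitable coordinates.
On this box the weight~\eqref{eq:weight} is at least $\lambda^{-1}$, since it
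equals either $2/(a+b)$ or $2/(a^{-1}+b^{-1})$. So~\eqref{eq:formula} gives
$\mu(B)\le\lambda\max u$.

Now let $x$ be generic, and let $c$ be a unit speed geodesic with $c(0)=x$.
Then $\rho_c$ has no atom at $0$. Differentiating~\eqref{eq:formula} gives
$du_x(c'(0))=\int\sgn(t)\,e^{-|t|}\,d\rho_c(t)$, and so
\[
u(x)+du_x(c'(0))=2\int_{(0,\infty)}e^{-t}\,d\rho_c(t).
\]
Choose a closed half-circle of directions at $x$ on which $du_x\ge0$, and apply
Lemma~\ref{lem:ray} to the corresponding arc. We obtain $u(x)\le7\delta_\mu$.
Generic points are dense and $u$ is continuous, so this holds everywhere.
\end{proof}

\subsection{General currents}
Call an atom $\gamma$ of $\mu$ \emph{isolated} if the geodesics that cross
$\gamma$ form a $\mu$-null set. Then $\mu^\circ$ is the restriction of $\mu$ to
the complement of the countable set of isolated atoms.

\begin{lemma}\label{lem:approx}
Let $\mu$ be a current, and let $\Li=\Li_X$.
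\begin{enumerate}
\item $\delta_{\mu^\circ}=\delta_\mu$ and $i(\mu^\circ,\mu^\circ)=i(\mu,\mu)$.
\item $\mu^\circ(\{\gamma\})\le\delta_\mu$ for every $\gamma\in\G$.
\item $\limsup_{\epsilon\to0^+}\delta_{\mu^\circ+\epsilon\Li}\le\delta_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If two opposite boxes both have positive mass, neither contains an isolated
atom. Also, the crossing pairs that involve an isolated atom form a null set.

(2) Let $\gamma$ be an atom that is not isolated. It is the axis of some
$h\in\Gamma$. The set $E$ of geodesics crossing $\gamma$ has positive mass, and
$\langle h\rangle$ acts freely on $E$ with a measurable fundamental domain.
Thus $\mu(E)=\infty$. Since $\{\gamma\}$ and $E$ are opposite boxes,
$\mu(\{\gamma\})\le\delta_\mu$.

(3) Let $\epsilon_n\to0$ and $\nu_n=\mu^\circ+\epsilon_n\Li$. Choose full pairs
with $\Li(B_n)\le\Li(B_n^\perp)$ such that
$m_n=\min\{\nu_n(B_n),\nu_n(B_n^\perp)\}$ is within $1/n$ of $\delta_{\nu_n}$.
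After passing to a subsequence, we may assume that $\Li(B_n^\perp)$ is bounded
or tends to infinity. In the first case,
$m_n\le\delta_\mu+\epsilon_n\Li(B_n^\perp)\to\delta_\mu$.

In the second case, $\Li(B_n)\to0$ by~\eqref{eq:liouville}. Let $p_n\in\wt X$
be the point where the diagonals of the ideal quadrilateral defining $B_n$
meet. Translating by $\Gamma$ and passing to a subsequence, we may assume that
$p_n$ converges. Seen from $p_n$, the two arcs of $B_n$ are antipodal and
subtend the same angle $\alpha_n$, and $\Li(B_n)=-2\log\cos(\alpha_n/2)$. So
$\alpha_n\to0$, and along a further subsequence the boxes $B_n$ shrink to a
single geodesic $\gamma$. By outer regularity and (2),
\[
\limsup m_n\le\limsup\mu^\circ(B_n)\le\mu^\circ(\{\gamma\})\le\delta_\mu .
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
Every current $\mu$ satisfies
$\delta_\mu\le\inf_Y\|\mu^\circ\|_Y\le17\delta_\mu$.
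\end{theorem}

\begin{proof}
The first inequality follows from Lemmas~\ref{lem:easy}
and~\ref{lem:approx}(1). The current $\nu_\epsilon=\mu^\circ+\epsilon\Li_X$ is
filling. If $Y_\epsilon$ is its length minimizer, Theorem~\ref{thm:filling}
gives
$\|\mu^\circ\|_{Y_\epsilon}\le\|\nu_\epsilon\|_{Y_\epsilon}\le17\delta_{\nu_\epsilon}$.
Let $\epsilon\to0$ and apply Lemma~\ref{lem:approx}(3).
\end{proof}

\begin{example}
The constant $17$ cannot be replaced by a number less than $2$. Let
$\mu=\alpha+\beta$, where $\alpha$ and $\beta$ are simple closed geodesics that
cross once. The graph $\alpha\cup\beta$ is $\pi_1$-injective, so its preimage
in $\wt X$ is a forest. Hence two opposite boxes cannot both contain two lifts,
and $\delta_\mu=1$. On the other hand, two crossing lifts lie in both closed
boxes determined by their four endpoints. For each $Y$, one of these boxes has
Liouville measure at most $\log2$. So $\|\mu\|_Y\ge2$.
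\end{example}

\section{Uniformization}\label{sec:qi}

Let $\mu$ be filling, with length minimizer $Y$ and potential $u$. Let $D$ be
the distance on $\wt Y$ with length element $u\,ds$, and put
\[
M=\max u,\qquad\kappa=\frac\pi{2\pi-4}<1.376 .
\]

\begin{theorem}\label{thm:qi}
For all $x,y\in\wt Y$,
\[
\tfrac12D(x,y)-M\le d_\mu(x,y)\le\kappa\bigl(D(x,y)+2M\bigr).
\]
Every rectifiable closed curve $\sigma$ on $Y$ satisfies
$i(\mu,\sigma)\le\kappa\int_\sigma u\,ds$, and every current $\nu$ satisfies
\begin{equation}\label{eq:compare}
\frac12\int u\,d\hat\nu\le i(\mu,\nu)\le\kappa\int u\,d\hat\nu .
\end{equation}
\end{theorem}

Since $M\le7\delta_\mu$, this gives Theorem~\ref{B}(2).

\begin{proof}
Let $c$ be the unit speed geodesic with $c(0)=x$ and $c(T)=y$, and let
$f=u\circ c$. By Proposition~\ref{prop:formula},
\begin{equation}\label{eq:segment}
D(x,y)\le\int_0^Tf\,dt=2\rho_c((0,T))+f'(T^-)-f'(0^+)\le2d_\mu(x,y)+2M .
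\end{equation}

For the upper bound, put $a(s)=\arccot(\sinh s)=2\arctan(e^{-s})$.
Differentiation shows that $\int_s^\infty K=\frac2\pi(a(s)\cosh s-1)$. Since
$e^sa(s)\le2$, it follows that
\[
\int_s^\infty K\le K(s),\qquad 2\int_0^\infty K=\frac1\kappa .
\]
Let $\sigma\colon[0,T]\to\wt Y$ be any unit speed path from $x$ to $y$. A
geodesic $\gamma\in G[x,y]$ meets $\sigma$ at some time $t_0$, and then
$d(\sigma(t),\gamma)\le|t-t_0|$ for all $t$. As $K$ is decreasing,
\[
K_\gamma(x)+\int_\sigma K_\gamma\,ds+K_\gamma(y)
\ge K(t_0)+\int_0^{t_0}K+\int_0^{T-t_0}K+K(T-t_0)\ge\frac1\kappa .
\]
Integrating over $G[x,y]$ gives
$d_\mu(x,y)\le\kappa\bigl(\int_\sigma u\,ds+u(x)+u(y)\bigr)$, as required.

Apply this to a lift of the $n$th power of a closed curve, divide by $n$, and
let $n\to\infty$. This proves the assertion on closed curves. Doing the same
with the last inequality of~\eqref{eq:segment}, along an axis, gives
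$\int_cu\,ds\le2i(\mu,c)$ for closed geodesics $c$. So~\eqref{eq:compare} holds
for weighted multi-curves, and by density it holds for all currents.
\end{proof}

Since $D\le7\delta_\mu\,d_{\wt Y}$ and $7\kappa<10$, we obtain the following.

\begin{corollary}\label{cor:dom}
If $\mu$ is filling with length minimizer $Y$, then
$d_\mu\le10\,\delta_\mu\,(d_{\wt Y}+2)$, and
$i(\mu,c)\le10\,\delta_\mu\,\ell_Y(c)$ for every closed curve $c$.
\end{corollary}

\subsection{Relation to work on length comparison and domination}
\label{subsec:relation}
Sapir~\cite[Theorem~1.1]{Sap} considers essential non-peripheral simple closed
curves $c$ in a thick component of $Y$. She shows that $i(\mu,c)/\ell_Y(c)$ is
comparable to the $\mu$-systole of that component, with constants depending on
$\chi$. Inequality~\eqref{eq:compare} applies to all closed geodesics,
including those that cross the thin part. It says that the ratio lies between
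$0.5$ and $1.376$ times the mean of $u$ along $c$.

Actions of surface groups on $\mathrm{CAT}(-1)$ spaces are dominated by
Fuchsian ones~\cite{GKW,DT,MB}. Corollary~\ref{cor:dom} is an analogue for dual
spaces, in which the curvature bound is replaced by the four-point constant.
The large scale Lipschitz bound of~\cite{DM} holds for every hyperbolic
structure, but its constants depend on the mass that $\mu$ gives to a
fundamental domain.

\section{Self-intersection}\label{sec:self}

\begin{proposition}\label{prop:L2}
If $\mu$ is filling, with length minimizer $Y$ and potential $u$, then
\[
\int_Yu\,dA=\ell_Y(\mu),\qquad
\frac12\int_Yu^2\,dA\le i(\mu,\mu)\le\frac{3\kappa}2\int_Yu^2\,dA .
\]
In particular, $\ell_Y(\mu)\le2\sqrt{\pi|\chi|\,i(\mu,\mu)}$.
\end{proposition}

\begin{proof}
Take $\nu=\mu$ in~\eqref{eq:compare}, and use~\eqref{eq:energy} together with
$|\nabla u|\le u$. The last statement follows by Cauchy--Schwarz, since $Y$ has
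area $2\pi|\chi|$.
\end{proof}

The last bound was known with $4\sqrt2$ in place of $2\sqrt\pi$, by work of
Aougab--Souto~\cite{AS} and Hensel--Sapir~\cite[Section~3]{HS}.

\begin{proof}[Proof of Theorem~\ref{C}]
Write $J=i(\mu,\mu)$. If $\mu$ is filling, then~\eqref{eq:compare},
\eqref{eq:energy} and Theorem~\ref{thm:filling} give
\[
J\le\kappa M\ell_Y(\mu)\le2\pi\kappa|\chi|M^2\le98\pi\kappa|\chi|\delta_\mu^2
\le441|\chi|\delta_\mu^2 .
\]
For a general current, apply this to $\mu^\circ+\epsilon\Li_X$ and use
Lemma~\ref{lem:approx}. This proves the first inequality.

For the second we may assume that $s=\sys(\mu)$ is positive, so that $\mu$ is
filling. Let $\ell$ be the length of a shortest closed geodesic of $Y$.
By~\eqref{eq:compare}, $s\le\kappa M\ell$. Let $x\in\wt Y$ satisfy $u(x)=M$,
and let $U$ be the open disk of radius $r=\arcsinh1$ about $x$. By
Proposition~\ref{prop:formula},
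\[
\int_Uu^2\,dA\ge2\pi M^2\int_0^re^{-2t}\sinh t\,dt>0.867\,M^2 .
\]
If $h,h'\in\Gamma$ generate a non-cyclic group, then
$\sinh\frac{d(y,hy)}2\,\sinh\frac{d(y,h'y)}2\ge1$ for every
$y\in\Hy$~\cite[Theorem~8.3.1]{Bea}. So the points of a $\Gamma$-orbit that lie
in $U$ belong to an orbit of one cyclic subgroup, and there are at most
$1+2r/\ell$ of them. By Proposition~\ref{prop:L2},
\[
0.867\,M^2\le\Bigl(1+\frac{2r}\ell\Bigr)\int_Yu^2\,dA
\le\Bigl(1+\frac{2r\kappa M}s\Bigr)\,2J .
\]
Thus $M^2\le2.31J+5.6\,MJ/s$, and hence $M\le1.52\sqrt J+5.6\,J/s$.

The systolic inequality of Hebda and Burago--Zalgaller~\cite{Heb,BZ} says that
every Riemannian metric on $S$ has an essential loop whose squared length is at
most twice the area. By uniform approximation, the same bound on the infimum of
lengths holds for $u^2g$. By Theorem~\ref{thm:qi}, essential loops have length
at least $s/\kappa$ in this metric, and by Proposition~\ref{prop:L2} its area is
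at most $2J$. So $s\le2\kappa\sqrt J$, that is, $\sqrt J\le2\kappa J/s$. We
conclude that $M\le9.8\,J/s$ and
\[
\delta_\mu\le(1+\sqrt2)M\le24\,J/s .
\]

It remains to check optimality. By~\eqref{eq:liouville}, a Liouville current
has $\delta_\mu=\log2$, and it has $J=\pi^2|\chi|$. So $1/21$ cannot be replaced
by a number greater than $(\log2)/\pi$. Next, let $\alpha$ be a shortest closed
geodesic of $X$, which is simple, and let $\mu=w\alpha+\Li_X$. Then
$\sys(\mu)=\ell_X(\alpha)$ and $J=2w\ell_X(\alpha)+\pi^2|\chi|$, while
$\delta_\mu\ge w$ by Lemma~\ref{lem:approx}(2). Letting $w\to\infty$ shows that
$24$ cannot be replaced by a number less than $1/2$.
\end{proof}

In the last example $\delta_\mu/\sqrt{i(\mu,\mu)}$ is unbounded, so
$\delta_\mu$ has no upper bound of the form $C(\chi)\sqrt{i(\mu,\mu)}$.

\section{Strong hyperbolicity}\label{sec:strong}

A metric space is \emph{$\epsilon$-strongly hyperbolic}~\cite{NS} if any four
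points, with mutual distances $d_{jk}$, satisfy
\[
e^{\frac\epsilon2(d_{13}+d_{24})}\le
e^{\frac\epsilon2(d_{12}+d_{34})}+e^{\frac\epsilon2(d_{14}+d_{23})}.
\]
We need the easy direction of the criterion of Jyothis and
Mart\'inez-Granado~\cite[Theorem~3.1]{JM}. They state it for filling currents,
so we include the argument.

\begin{lemma}\label{lem:ptolemy}
If $X_\mu$ is $\epsilon$-strongly hyperbolic, then
$e^{-\epsilon\mu(B)}+e^{-\epsilon\mu(B^\perp)}\ge1$ for all opposite boxes.
\end{lemma}

\begin{proof}
By enlarging the arcs and moving their endpoints slightly, it suffices to treat
the four open arcs between distinct points $\xi_1,\dots,\xi_4$ in cyclic order.
Take generic points $x_j\in\wt X$ close to $\xi_j$, so that they are in convex
position. Let $E$ be the set of geodesics separating $\{x_1,x_2\}$ from
$\{x_3,x_4\}$, and $E'$ the set separating $\{x_1,x_4\}$ from $\{x_2,x_3\}$.
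Counting the contribution of each geodesic gives
\[
d_{13}+d_{24}-d_{12}-d_{34}=2\mu(E),\qquad
d_{13}+d_{24}-d_{14}-d_{23}=2\mu(E').
\]
So $e^{-\epsilon\mu(E)}+e^{-\epsilon\mu(E')}\ge1$. As $x_j\to\xi_j$, each
geodesic of one box eventually lies in $E$, and each geodesic of the other
eventually lies in $E'$. We conclude by Fatou's lemma.
\end{proof}

\subsection{A formula for self-intersection}
Let $\mathcal T$ be the space of positively ordered triples $T=(a,b,c)$ of
distinct points of $\partial\wt X$. The group $\mathrm{PSL}(2,\R)$ acts simply
transitively on $\mathcal T$. Let $m$ be the Haar measure, normalized so that
$m(\Gamma\backslash\mathcal T)=1$. It is invariant under cyclic permutation of
$(a,b,c)$, because $\mathrm{PSL}(2,\R)$ is unimodular.

Let $Z(T)\subset\mathfrak I$ be the set of pairs $(\{x_1,x_3\},\{x_2,x_4\})$
such that $a,x_1,b,x_2,c,x_3,x_4$ are distinct and in this cyclic order. Put
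$A_\mu(T)=(\mu\times\mu)(Z(T))$. For $x\in(c,a)$, consider the masses of two
opposite boxes,
\[
P(x)=\mu\bigl((a,b)\times(c,x]\bigr),\qquad Q(x)=\mu\bigl((b,c)\times(x,a)\bigr).
\]
As $x$ moves from $c$ to $a$, the function $P$ is right-continuous and
non-decreasing, with $P(c^+)=0$, and $Q$ is non-increasing. By Fubini's theorem,
\begin{equation}\label{eq:area}
A_\mu(T)=\int_{(c,a)}Q\,dP .
\end{equation}
Thus $A_\mu(T)$ is the area under the curve traced by the masses of opposite
boxes. By comparison, \eqref{eq:delta} measures the largest square that fits
under such a curve. The averaging in the next proposition is in the spirit of
the Gromov--Thurston smearing construction~\cite[Chapter~6]{Thu79}.

\begin{proposition}\label{prop:smear}
Every current $\mu$ satisfies
$i(\mu,\mu)=6|\chi|\int_{\Gamma\backslash\mathcal T}A_\mu\,dm$.
\end{proposition}

\begin{proof}
For $(\gamma,\gamma')\in\mathfrak I$, let
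$w(\gamma,\gamma')=m\{T:(\gamma,\gamma')\in Z(T)\}$. The group $\Gamma$ acts
freely and properly on $\mathcal T$ and on $\mathfrak I$. Unfolding, and then
using the symmetry of $\mu\times\mu$, we get
\[
\int_{\Gamma\backslash\mathcal T}A_\mu\,dm
=\frac12\int_{\mathfrak I/\Gamma}
\bigl(w(\gamma,\gamma')+w(\gamma',\gamma)\bigr)\,d(\mu\times\mu).
\]
Say that $T$ \emph{splits} a finite set $F\subset\partial\wt X$ if each of the
three open arcs of $T$ meets $F$. The measure $V\in(0,\infty]$ of the triples
that split a given three-point set is independent of that set, by invariance.

Let $F$ be the set of four endpoints of $\gamma$ and $\gamma'$, and ignore the
null set of triples that meet $F$. A triple that splits $F$ splits exactly two
of its four three-point subsets, and any other triple splits none. So the
triples splitting $F$ have measure $2V$. Among them,
$w(\gamma,\gamma')+w(\gamma',\gamma)$ is the measure of those for which $(c,a)$
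is the arc containing two points of $F$. By cyclic symmetry it equals $2V/3$.
Hence
\[
\int_{\Gamma\backslash\mathcal T}A_\mu\,dm=\frac V3\,i(\mu,\mu).
\]
To find $V$, take $\mu=\Li_X$. By~\eqref{eq:liouville} and~\eqref{eq:area},
$A_\mu=\int_0^\infty-\log(1-e^{-p})\,dp=\pi^2/6$ for every triple, while
$i(\mu,\mu)=\pi^2|\chi|$. So $V/3=1/(6|\chi|)$.
\end{proof}

\subsection{The sharp bound}

\begin{proof}[Proof of Theorem~\ref{D}]
Replacing $\mu$ by $\epsilon\mu$, we may assume that $\epsilon=1$. Let
$\phi(p)=-\log(1-e^{-p})$, with $\phi(0)=\infty$. This function is strictly
decreasing. Fix $T\in\mathcal T$. By Lemma~\ref{lem:ptolemy}, $Q\le\phi(P)$.
For $0<p<\sup P$, let $x_p$ be the first point of $(c,a)$ with $P(x_p)\ge p$.
Then~\eqref{eq:area} gives
\begin{equation}\label{eq:chain}
A_\mu(T)=\int_0^{\sup P}Q(x_p)\,dp\le\int_0^{\sup P}\phi(P(x_p))\,dp
\le\int_0^\infty\phi(p)\,dp=\frac{\pi^2}6 .
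\end{equation}
By Proposition~\ref{prop:smear}, $i(\mu,\mu)\le\pi^2|\chi|$. Liouville currents
attain this bound.

Conversely, suppose that $i(\mu,\mu)=\pi^2|\chi|$. Then equality holds
throughout~\eqref{eq:chain} for almost every $T$, and hence for a dense set of
triples. For such a triple $\sup P=\infty$, and for almost every $p>0$ we have
$P(x_p)=p$ and $Q(x_p)=\phi(p)$.

In particular $P$ has no jumps, so $\mu((a,b)\times\{z\})=0$ for all
$z\in(c,a)$. Varying $T$, we see that the geodesics ending at any given point
$z$ form a null set. So the mass of a box in a full pair depends continuously
on its four vertices.

Next, fix $x\in(c,a)$. For almost every $p>P(x)$, the point $x_p$ comes after
$x$, and so $Q(x)\ge Q(x_p)=\phi(p)$. Letting $p$ decrease to $P(x)$ gives
$Q(x)=\phi(P(x))$. Thus~\eqref{eq:liouville} holds for a dense set of
quadruples $(a,b,c,x)$, and by continuity it holds for all of them. By Bonahon's
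characterization, $\mu$ is a Liouville current.
\end{proof}

\end{document}
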